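\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Local Morrey spaces without doubling conditions]
{Singular integrals on weighted local Morrey spaces without doubling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$ and an arbitrary function $\varphi$ we characterize the weights $w$ for which the Riesz transforms, or all Calder\'on-Zygmund operators, are bounded on the local Morrey space $\mathcal{LM}^p(\varphi,w)$. This removes the doubling and reverse doubling hypotheses from a theorem of Duoandikoetxea and Rosenthal. The answer involves an index $s(\varphi)$. Admissible weights exist if and only if $s(\varphi)<1$. They are exactly the weights with $w/\varphi(|\cdot|)\in A_p$ if and only if $s(\varphi)=0$, which is the case for every doubling $\varphi$. We also find all the functions $\varphi$ for which the condition of Duoandikoetxea and Rosenthal remains sufficient.
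\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$, let $w$ be a weight in $\rn$ (locally integrable and positive a.e.), and let $\varphi:(0,\infty)\to(0,\infty)$. The weighted local Morrey space $X=\mathcal{LM}^p(\varphi,w)$ is defined by the norm
\begin{equation}\label{normdef}
\sup_{r>0}\left(\frac1{\varphi(r)}\int_{|x|<r}|f|^pw\right)^{1/p}.
\end{equation}
The norm does not change if $\varphi(r)$ is replaced by $\inf_{t\ge r}\varphi(t)$, and if this infimum is zero, all the functions of $X$ vanish on $B(0,r)$. We therefore take $\varphi$ positive and nondecreasing. Nothing else is assumed.

Weights for the Hardy-Littlewood maximal operator $M$ on local Morrey spaces were characterized by S.~Nakamura, Y.~Sawano, and H.~Tanaka \cite{NST20}. For $\varphi$ doubling and reverse doubling, J.~Duoandikoetxea and M.~Rosenthal \cite{DR21} reduced the characterization to the condition
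\begin{equation}\label{A}
\|\chi_B\|_X\|\chi_B\|_{X'}\lesssim|B|\quad\text{for all balls }B,
\end{equation}
where $X'$ is the K\"othe dual. For power functions $\varphi$, A.~Lerner \cite{Le22} extended this to lacunary sets of centers. In \cite{DR22}, again for $\varphi$ doubling and reverse doubling, Duoandikoetxea and Rosenthal proved that the Riesz transforms are bounded on $X$ (of weak type if $p=1$) exactly when
\begin{equation}\label{DR}
\|\chi_B\|_X\|M\chi_B\|_{X'}\lesssim|B|\quad\text{for all balls }B.
\end{equation}
Their hypotheses exclude $\varphi\equiv1$, that is, $L^p(w)$, as well as logarithmic functions and functions of irregular growth. For general lattices D.~Rutsky \cite{Ru18} showed that the Riesz transforms are bounded on $X$ if and only if $M$ is bounded on $X$ and $X'$; see \cite{Ni24} and \cite{Le26} for recent refinements. These criteria do not identify the weights.

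We solve the problem for every $\varphi$ when $1<p<\infty$. Two notions are needed. Let $\cI$ be the family of the nonempty interiors of the intervals $\{r>0:2^k\le\varphi(r)<2^{k+1}\}$, $k\in\mathbb Z$. For $I,K\in\cI$ set $\Delta(I,K)=1+\dist(I,K)/\min(|I|,|K|)$, and define
\begin{equation}\label{index}
s(\varphi)=\inf\Big\{\beta>0:\ \sup_{I\in\cI}\sum_{K\in\cI}\Delta(I,K)^{-\beta}<\infty\Big\}\in[0,\infty].
\end{equation}
Next, a \emph{ring} is a family of pairwise disjoint balls with the same radius whose centers are at the same distance from the origin.

Our main result, Theorem \ref{main}, says that \emph{the Riesz transforms are bounded on $X$ if and only if $s(\varphi)<1$ and
\begin{equation}\label{ring}
\Big\|\sum_{B\in\cR}\xi_B\frac{\|\chi_B\|_X}{|B|}M\chi_B\Big\|_{X'}\lesssim\|\xi\|_{\ell^{p'}}
\end{equation}
for all rings $\cR$ and all $\xi_B\ge0$. In that case every Calder\'on-Zygmund operator is bounded on $X$.} For a ring with one ball, \eqref{ring} is \eqref{DR}. On the line a ring has at most two balls, so the two conditions coincide.

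In Section \ref{secap} we show that admissible weights exist precisely when $s(\varphi)<1$, and that the characterization takes the classical form
\begin{equation}\label{Ap}
\frac{w(x)}{\varphi(|x|)}\in A_p
\end{equation}
precisely when $s(\varphi)=0$. This includes all doubling functions. Thus the theorem of \cite{DR22} for $p>1$ and the classical theorem on $L^p(w)$ are two cases of one statement.

In Section \ref{secdr} we determine the $\varphi$ for which \eqref{DR} alone is sufficient. In particular, for $n\ge2$ and $0<s(\varphi)<1$ the rings in \eqref{ring} cannot be replaced by single balls. Section \ref{secweak} extends the weak-type result of \cite{DR22} to all $\varphi$ if $n=1$ and to all doubling $\varphi$ if $n\ge2$. We do not characterize the weak type for nondoubling $\varphi$ in higher dimensions, and we do not treat fractional operators.

The decomposition of local Morrey spaces into annuli is known; see \cite{Be17} and \cite{NST20}. The passage from vector-valued inequalities to $A_p$ weights, by a minimax argument and an iteration, is due to J.~L.~Rubio de Francia (see \cite[Chapter VI]{GR85}). Powers of the distance to a porous set, which we use as test weights, are studied as $A_p$ weights in \cite{DILTV}.

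\subsection*{Notation}
\begin{itemize}
\item A ball $B$ has center $c_B$ and radius $r_B$, and $\av fB$ is the average of $f$ on $B$.
\item $v=w/\varphi(|\cdot|)$, $S_a=\{x:|x|=a\}$, and $A_I=\{x:|x|\in I\}$. The letters $I$ and $K$ always denote members of $\cI$.
\item $E=[0,\infty)\setminus\bigcup_{I}I$. This set contains $0$ and is locally finite in $(0,\infty)$.
\item The constants implicit in $\lesssim$ and $\sim$ depend only on the fixed parameters and on the constants in the hypotheses.
\end{itemize}

\section{Preliminaries}

\subsection{Decomposition into annuli}
We give $X$ the first of the following norms; the second is its K\"othe dual:
\begin{equation*}
\|f\|_X=\sup_{I}\|f\chi_{A_I}\|_{L^p(v)},\qquad
\|g\|_{X'}=\sum_{I}\|gv^{-1/p}\chi_{A_I}\|_{p'}.
\end{equation*}
It is equivalent to \eqref{normdef}. Indeed,
\[
\int_{|x|<r}|f|^pw\le\sum_{2^k\le\varphi(r)}2^{k+1}\|f\|_X^p\le4\varphi(r)\|f\|_X^p,
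\]
and $v\le2w/\varphi(r)$ on $A_I$ for every $r\in I$. The weak space $WX$ has quasinorm $\sup_{t>0}t\|\chi_{\{|f|>t\}}\|_X$. We write $N(B)=\|\chi_B\|_X$.

Three geometric facts will be used repeatedly. First, if $J\subset(0,\infty)$ is a bounded interval and $|\theta|=1$, the ball with diameter $J\theta$ lies in $\{|x|\in J\}$. Second, if $\{x_i\}\subset S_a$ is $t$-separated, the balls $B(x_i,2t)$ can be distributed into $C_n$ rings. Third, for every ball $B$ and measurable set $J$,
\begin{equation}\label{shell}
|\{x\in B:|x|\in J\}|\lesssim r_B^{n-1}|J|,
\end{equation}
and the two sides are comparable if $r_B\le|c_B|$ and $J\subset(|c_B|-r_B/2,|c_B|+r_B/2)$.

\subsection{The conditions on the weight}
Condition \eqref{A} means that $\av{|f|}BN(B)\lesssim\|f\|_X$. It gives
\begin{equation}\label{subset}
N(B)\lesssim\frac{|B|}{|F|}\,\|\chi_F\|_X\quad\text{for }F\subset B,
\end{equation}
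and in particular $N(2B)\lesssim N(B)$. By duality, \eqref{ring} is equivalent to
\begin{equation}\label{primal}
\sum_{B\in\cR}\left(\frac{N(B)}{|B|}\int|f|\,M\chi_B\right)^p\lesssim\|f\|_X^p .
\end{equation}
If $B'\subset B$, then $\int_BM\chi_{B'}\gtrsim|B'|\log(2r_B/r_{B'})$. Taking $f=\chi_B$ in \eqref{primal} we get, for a ring $\cR$ of balls of radius $t$ contained in $B$,
\begin{equation}\label{log}
\sum_{B'\in\cR}N(B')^p\lesssim\frac{N(B)^p}{\log^p(2r_B/t)}.
\end{equation}
When $\cR$ has only one ball, \eqref{DR} is enough for \eqref{log}.

\subsection{The index of $\varphi$}
We say that $E$ is \emph{porous} if there is $c>0$ such that every bounded interval $J\subset(0,\infty)$ satisfies $|J\cap K|\ge c|J|$ for some $K$. For $0<\beta<1$ consider the condition
\begin{equation}\tag{$P_\beta$}
\sum_K|K\cap J|^\beta\lesssim|J|^\beta\quad\text{for all bounded intervals }J.
\end{equation}
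It suffices to check it when $\dist(J,0)\ge q|J|$, for any fixed $q>0$: cut a general $J$ at the points $(1+1/q)^i$, $i\in\mathbb Z$, and sum a geometric series. We also need the following property.
\begin{itemize}
\item[(S)] There is $L$ such that, for every $I$, the set $\{\dist(e,I):e\in E\}\cap(0,2|I|]$ meets at most $L$ of the intervals $(t,2t]$, $t\in2^{\mathbb Z}$.
\end{itemize}

\begin{lemma}\label{geom}
(a) $E$ is porous if and only if $(P_\beta)$ holds for some $\beta<1$.

(b) The following are equivalent:
\begin{itemize}
\item[(i)] $s(\varphi)<1$;
\item[(ii)] $E$ is porous and $\sup_I\#\{K:\Delta(I,K)\le D\}<\infty$ for every $D$;
\item[(iii)] $E$ is porous and \textup{(S)} holds.
\end{itemize}
In that case $s(\varphi)=\inf\{\beta:(P_\beta)\text{ holds}\}$.

(c) If $\varphi$ is doubling, then $s(\varphi)=0$.
\end{lemma}

\begin{proof}
(a) From $(P_\beta)$ we get $|J|=\sum_K|K\cap J|\lesssim|J|^\beta\sup_K|K\cap J|^{1-\beta}$, which is porosity. Conversely, remove from $J$ a piece $K\cap J$ of length at least $c|J|$. At most two intervals $J',J''$ remain, and
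\[
|J'|^\beta+|J''|^\beta\le2^{1-\beta}(1-c)^\beta|J|^\beta .
\]
The factor is less than $1$ for $\beta$ close to $1$. On iterating, every piece is eventually removed, and $(P_\beta)$ follows.

(b) Assume (i) and let $s(\varphi)<\beta<1$. Given $J$, choose $I$ with $|I\cap J|$ maximal. Then $\Delta(I,K)\le|J|/|K\cap J|$ for every $K$ meeting $J$, so $(P_\beta)$ holds. Hence $E$ is porous. The rest of (ii) is clear from \eqref{index}.

Assume (ii), and let $e\in E$ with $0<d=\dist(e,I)\le2|I|$. The interval between $e$ and $I$ has its endpoints in $E$, so it contains some $K$ with $cd\le|K|\le d$. Since $\Delta(I,K)\le1+2/c$, only boundedly many $K$ arise in this way. This proves (S).

Finally we show that (S) and $(P_\beta)$ imply $s(\varphi)\le\beta$, which completes the proof of (b). Fix $I$. At most one $K$ is unbounded, so it is enough to sum over the bounded $K$ on one side of $I$. Let $d_K=\dist(I,K)+|K|$, the distance from $I$ to the far endpoint of $K$. Group the intervals according to $t<d_K\le2t$, $t\in2^{\mathbb Z}$. Since $\Delta(I,K)\ge d_K/|K|$, the sum of $\Delta(I,K)^{-\beta}$ over each group is bounded, by $(P_\beta)$. By (S) at most $L$ nonempty groups have $t\le|I|$. Let $t_1<t_2<\cdots$ correspond to the other nonempty groups. In the group of $t_{i+1}$ we have $\dist(I,K)>t_i>2^{i-1}|I|$, so $\Delta(I,K)>2^{i-1}$. Therefore $\sum_K\Delta(I,K)^{-\beta'}\lesssim1$ for each $\beta'>\beta$.

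(c) Let $\varphi(2r)\le2^m\varphi(r)$ with $m\ge1$. If $I$ and $K$ correspond to levels $j<k$, then $\Delta(I,K)\ge\inf K/\sup I\ge2^{(k-j-1)/m-1}$.
\end{proof}

Suppose that $E$ is porous and that $\cR$ is a ring of balls of radius $t$ centered on $S_a$. Porosity applied to $(a,a+t)$ gives a single $K$ such that $|B\cap A_K|\gtrsim|B|$ for all $B\in\cR$. If also \eqref{A} holds, \eqref{subset} yields
\begin{equation}\label{Q}
\sum_{B\in\cR}N(B)^p\lesssim\sum_{B\in\cR}v(B\cap A_K)\le\|\chi_{\bigcup\cR}\|_X^p .
\end{equation}

\subsection{Radial step functions}
A \emph{profile} is a function $\mu=\sum_K\mu_K\chi_{A_K}$ with $\mu_K\ge0$, and its \emph{mass} is $\sum_K\mu_K$. Clearly $\int|f|^p\mu v\le\|f\|_X^p\sum_K\mu_K$. We call $X$ \emph{regular} if for every $I$ there is a profile $h_I$ of mass at most $2$, with $h_I\ge1$ on $A_I$, such that the weights $u_I=h_Iv$ are in $A_p$ uniformly in $I$.

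\begin{lemma}\label{minimax}
Let $\mathcal B$ be a family of balls and let $\kappa_B\ge0$. Assume that
\[
\sum_j\kappa_{B_j}\av{f_j}{B_j}^p\le\Big\|\Big(\sum_jf_j^p\Big)^{1/p}\Big\|_X^p
\]
for all finite sequences $B_j\in\mathcal B$, $0\le f_j\in X$. Then there is a profile $\mu$ of mass at most $1$ such that $\kappa_B\av fB^p\le\int_Bf^p\mu v$ for all $B\in\mathcal B$ and $f\ge0$.
\end{lemma}

\begin{proof}
By monotone convergence we need only consider $f\in X$ supported in $B$ and in finitely many annuli. Each pair $(B,f)$ then defines a closed subset of the set of profiles of mass at most $1$, which is compact in the product topology. So it suffices to treat finitely many pairs $(B_j,f_j)$.

Let $m_{jK}=\int_{A_K}f_j^pv-\kappa_{B_j}\av{f_j}{B_j}^p$, where $K$ runs over the annuli involved. The hypothesis applied to $\theta_j^{1/p}f_j$ gives $\max_K\sum_j\theta_jm_{jK}\ge0$ for every probability vector $\theta$. By von Neumann's minimax theorem, some probability vector $\mu$ satisfies $\sum_K\mu_Km_{jK}\ge0$ for all $j$.
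\end{proof}

\begin{lemma}\label{iterate}
Assume that for every $I$ there is a profile $\lambda_I$ of mass at most $C_0$ such that, for all balls $B$ and all $f\ge0$,
\begin{equation}\label{twoweight}
\av fB^p\,v(B\cap A_I)\le\int_Bf^p\lambda_Iv .
\end{equation}
Then $X$ is regular.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the matrix with rows $\lambda_I$, and let $h_I$ be the rows of $H=\sum_{m\ge0}(2C_0)^{-m}\Lambda^m$. They have mass at most $2$, $H_{II}\ge1$, and $H\Lambda\le2C_0H$ entrywise. Multiplying \eqref{twoweight} for $K$ by $H_{IK}$ and summing in $K$ we obtain
\[
\av fB^p\,u_I(B)\le2C_0\int_Bf^pu_I .
\]
Taking $f\in X$ shows that $u_I(B)<\infty$. As $u_I\not\equiv0$, this is the $A_p$ condition.
\end{proof}

\subsection{Calder\'on-Zygmund operators}
Let $T$ be a Calder\'on-Zygmund operator with kernel $k$, and let $f\in L^1((1+|x|)^{-n})$. As in \cite{DR22}, we define $Tf$ on each ball $B$ by
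\[
Tf(x)=T(f\chi_{2B})(x)+\int_{(2B)^c}k(x,y)f(y)\,dy .
\]
This is the limit, locally in measure, of $T$ applied to the truncations of $f$. Hence it agrees with the usual extension of $T$ to $L^p(u)$ for $u\in A_p$. It applies to all $f\in X$ if $X$ is regular or \eqref{DR} holds. When the boundedness of the Riesz transforms is a hypothesis, we only use it for bounded compactly supported functions in $X$, as in the next result.

\begin{theorem}[\cite{Ru18}; see also {\cite[Theorem 1.2]{Ni24}}]\label{rutsky}
Let $Y$ be a Banach function space over $\rn$ with the Fatou property. If $\|R_jf\|_Y\lesssim\|f\|_Y$ for $1\le j\le n$ and all bounded compactly supported $f\in Y$, then $M$ is bounded on $Y$ and on $Y'$.
\end{theorem}

Here a Banach function space is an ideal Banach space of measurable functions containing a function that is positive a.e. The theorem therefore applies to $X$.

\section{Necessary conditions for singular integrals}

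\begin{theorem}\label{nec}
Let $1<p<\infty$. If the Riesz transforms are bounded on $X$, then $s(\varphi)<1$ and \eqref{ring} holds.
\end{theorem}

\begin{proof}
\textit{Step 1: $X$ is regular.} We use the standard extrapolation argument. Let $F=(\sum_jf_j^p)^{1/p}$ with $\|F\|_X=1$, let $G=(\sum_j\av{f_j}{B_j}^p\chi_{B_j})^{1/p}$, and let $g\ge0$ with $\|g\|_{X'}=1$. By Theorem \ref{rutsky} and the Rubio de Francia algorithm there are $A_1$ weights $U\ge F$ and $V\ge g$, with uniform constants, such that $\|U\|_X,\|V\|_{X'}\le2$. Since $U^{1-p}V\in A_p$ and $\int UV\le4$,
\[
\Big(\int Gg\Big)^p\lesssim\int G^pU^{1-p}V\lesssim\int F^pU^{1-p}V\le\int UV\le4 .
\]
Thus $\sum_jv(B_j\cap A_I)\av{f_j}{B_j}^p\le\|G\|_X^p\lesssim1$ for every $I$. With a single term this gives \eqref{A}. Lemmas \ref{minimax} and \ref{iterate} show that $X$ is regular.

\textit{Step 2: $s(\varphi)<1$.} We check (ii) of Lemma \ref{geom}. Given $J$, let $B$ be the ball with diameter $J\mathbf e_1$, and choose $I$ with $v(B\cap A_I)\ge N(B)^p/2$. Since $u_I(B)\le2N(B)^p$, we have $u_I(B\cap A_I)\ge u_I(B)/4$. The $A_\infty$ property of $u_I$ gives $|B\cap A_I|\gtrsim|B|$, and \eqref{shell} gives $|J\cap I|\gtrsim|J|$. So $E$ is porous.

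If $\Delta(I,K)\le D$, there is a ball $B$ of which both $A_I$ and $A_K$ occupy a proportion bounded below in terms of $D$. By \eqref{subset} and the $A_p$ property, with constants depending on $D$,
\[
v(B\cap A_K)\le N(B)^p\lesssim v(B\cap A_I)\le u_I(B)\lesssim u_I(B\cap A_K).
\]
Hence $h_I\ge c(D)>0$ on $A_K$, and there are at most $2/c(D)$ such $K$.

\textit{Step 3: the ring condition.} Let $\cR$ be a ring of balls of radius $t$. Choose $I$ with $|B\cap A_I|\gtrsim|B|$ for all $B\in\cR$, and set
\[
g=\sum_{B\in\cR}\xi_B\frac{N(B)}{|B|}\chi_{B\cap A_I}.
\]
Let $G$ now be the function on the left of \eqref{ring}. By \eqref{shell}, the support of $g$ occupies a proportion at most $C2^{-k}$ of any ball of radius $2^kt$. So for $q>1$ H\"older's inequality gives
\[
G(y)\lesssim\int\frac{g(z)\,dz}{(t+|y-z|)^n}\lesssim\sum_{k\ge0}\av g{B(y,2^kt)}\lesssim\sum_{k\ge0}2^{-k/q'}M(g^q)(y)^{1/q}.
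\]
Choose $q>1$, independent of $I$, so that $\sigma=u_I^{1-p'}$ is uniformly in $A_{p'/q}$. We have $\|f\|_{L^p(u_I)}\lesssim\|f\|_X$, and $\sigma\le v^{1-p'}$ on $A_I$. Therefore
\[
\|G\|_{X'}^{p'}\lesssim\int G^{p'}\sigma\lesssim\int g^{p'}\sigma\le\sum_{B\in\cR}\Big(\xi_B\frac{N(B)\|\chi_B\|_{X'}}{|B|}\Big)^{p'},
\]
and \eqref{A} finishes the proof.
\end{proof}

\section{Calder\'on-Zygmund operators for arbitrary $\varphi$}

We extract from \eqref{ring} two properties, which are often easier to check.
\begin{itemize}
\item[(N)] For all $a\ge0$ and $t>0$ there is a profile $\mu^{a,t}$, of uniformly bounded mass, such that for $c_B\in S_a$, $r_B=t$, and $f\ge0$,
\[
\av fB^pN(B)^p\le\int_Bf^p\mu^{a,t}v .
\]
\item[(D)] There is $\delta>0$ such that $v(B\cap A_I)\lesssim(|I|/r_B)^\delta N(B)^p$ whenever $r_B>|I|$.
\end{itemize}
Note that (N) implies \eqref{A}.

\begin{theorem}\label{main}
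Let $1<p<\infty$, let $\varphi$ be arbitrary, and let $X=\mathcal{LM}^p(\varphi,w)$. The following are equivalent.
\begin{itemize}
\item[(a)] The Riesz transforms are bounded on $X$.
\item[(b)] $s(\varphi)<1$ and \eqref{ring} holds.
\item[(c)] $s(\varphi)<1$ and \textup{(N)} and \textup{(D)} hold.
\item[(d)] $X$ is regular.
\item[(e)] Every Calder\'on-Zygmund operator is bounded on $X$.
\end{itemize}
For $p=1$ we still have (b)$\Rightarrow$(c)$\Rightarrow$(d), and (d) implies that every Calder\'on-Zygmund operator is bounded from $X$ to $WX$.
\end{theorem}

The power decay in (D) will come from the following lemma.

\begin{lemma}\label{decay}
Assume \eqref{A}. Assume also that for every $\eps>0$ there is $\eta\in(0,1/2)$ such that
\[
\sum_{B'\in\cR}N(B')^p\le\eps N(B)^p
\]
whenever $0<a\in E$, $c_B\in S_a$, and $\cR$ is a ring of balls of radius $\eta r_B$ centered on $S_a$ and contained in $B$. Then \textup{(D)} holds.
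\end{lemma}

\begin{proof}
Take $\eps=1/(2C_n)$. For $x\in S_a$ and $t>0$, let $\{x_i\}$ be a maximal $\eta t$-separated subset of $S_a\cap B(x,t)$. The balls $B(x_i,\eta t)$ cover this set, and their doubles form at most $C_n$ rings inside $B(x,2t)$. Repeating the construction $m$ times, we cover $S_a\cap B(x,t)$ by balls $B_i$ of radius $\eta^mt$ with
\[
\sum_iN(2B_i)^p\le2^{-m}N(B(x,2t))^p .
\]

Let $B$ meet $A_I$, with $r_B>|I|$. Take $a=\sup I$ and $t=4r_B$, and let $x$ be the radial projection on $S_a$ of a point of $B\cap A_I$. Every point of $B\cap A_I$ is within distance $|I|$ of $S_a\cap B(x,t)$. If $m$ is the largest integer with $\eta^mt\ge|I|$, the balls $2B_i$ cover $B\cap A_I$. Hence $v(B\cap A_I)\lesssim2^{-m}N(B)^p$, which is (D) with $\eta^\delta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (e)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(b) is Theorem \ref{nec}. If (d) holds, the classical weighted estimate gives
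\[
\int_{A_I}|Tf|^pv\le\int|Tf|^pu_I\lesssim\int|f|^pu_I\le2\|f\|_X^p,
\]
which is (e). For $p=1$ we use the weak type with $A_1$ weights instead. In the rest of the proof $1\le p<\infty$.

(b)$\Rightarrow$(c). Property (D) follows from \eqref{log} and Lemma \ref{decay}. To prove (N), note that $\sum_j\av{f_j}B^p\le\av FB^p$ for $F=(\sum_jf_j^p)^{1/p}$, by Minkowski's inequality. Thus \eqref{primal} allows us to apply Lemma \ref{minimax} to any ring, with $\kappa_B=cN(B)^p$. Let $\{x_i\}$ be a maximal $t$-separated subset of $S_a$. Every ball of radius $t$ centered on $S_a$ lies in some $B(x_i,2t)$, and these balls form at most $C_n$ rings. A multiple of the sum of the corresponding profiles serves as $\mu^{a,t}$.

(c)$\Rightarrow$(d). Fix $I$. By Lemma \ref{iterate} it suffices to prove \eqref{twoweight}. We may assume that $B$ meets $A_I$ and that $f$ is supported in $B$. Write $r=r_B$.

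\textit{Case $2r>|I|$.} Let $a_0$ be the midpoint of $I$, and let $m\ge0$ satisfy $2^{m-1}|I|<r\le2^m|I|$. Then $B$ lies in a ball $B'$ centered on $S_{a_0}$ with radius $r_m=3\cdot2^m|I|<6r$. By (D) and (N) for $B'$,
\begin{equation}\label{large}
\av fB^p\,v(B\cap A_I)\lesssim2^{-m\delta}\int f^p\mu^{a_0,r_m}v .
\end{equation}

\textit{Case $2r\le|I|$.} Let $\mu^0$ be the sum of the $\chi_{A_K}$ with $\Delta(I,K)\le2$. It is a profile of bounded mass, and \eqref{A} gives
\begin{equation}\label{near}
\av{f\mu^0}B^pN(B)^p\lesssim\int f^p\mu^0v .
\end{equation}
Let $A_K$ be any other annulus that meets $B$. Then $\dist(I,K)<2r\le|I|$, so $\Delta(I,K)>2$ forces $|K|<\dist(I,K)$. The far endpoint of $K$ is therefore at distance less than $4r\le2|I|$ from $I$. By (S), there is a set $\mathcal P$ of at most $2L$ pairs $(a,t)$, depending only on $I$ and with $a$ an endpoint of $I$, such that every such $A_K$ lies in a shell
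\[
Z=\{x:||x|-a|\le2t\},\qquad(a,t)\in\mathcal P,\quad t<4r .
\]

Fix one of these shells. Cover $B\cap Z$ by boundedly overlapping balls $B_i\subset25B$ of radius $3t$ centered on $S_a$. Since $a$ is an endpoint of $I$ and $t<2|I|$,
\[
|B_i|\lesssim|B_i\cap A_I|\le N(B_i)\,\|v^{-1/p}\chi_{B_i\cap A_I}\|_{p'} .
\]
The last factors all refer to the same annulus, so they can be summed in $\ell^{p'}$. By (N) and H\"older's inequality,
\begin{align*}
\int_Zf&\le\sum_i\frac{|B_i|}{N(B_i)}\Big(\int_{B_i}f^p\mu^{a,3t}v\Big)^{1/p}\\
&\lesssim\|v^{-1/p}\chi_{25B\cap A_I}\|_{p'}\Big(\int f^p\mu^{a,3t}v\Big)^{1/p}.
\end{align*}
The first factor is at most $\|\chi_{25B}\|_{X'}\lesssim|B|/N(B)$. Hence
\begin{equation}\label{far}
\av{f\chi_Z}B^pN(B)^p\lesssim\int f^p\mu^{a,3t}v .
\end{equation}

By \eqref{large}, \eqref{near}, and \eqref{far}, inequality \eqref{twoweight} holds with
\[
\lambda_I=C\Big(\sum_{m\ge0}2^{-m\delta}\mu^{a_0,r_m}+\mu^0+\sum_{(a,t)\in\mathcal P}\mu^{a,3t}\Big),
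\]
where the first sum is omitted if $I$ is unbounded. The mass of $\lambda_I$ is bounded independently of $I$.
\end{proof}

\section{Comparison with Muckenhoupt weights}\label{secap}

We call $w$ \emph{admissible} if the Riesz transforms are bounded on $\mathcal{LM}^p(\varphi,w)$.

\begin{theorem}\label{teoap}
Let $1<p<\infty$.

(a) There is an admissible weight if and only if $s(\varphi)<1$.

(b) The admissible weights are exactly those satisfying \eqref{Ap} if and only if $s(\varphi)=0$. This holds in particular for every doubling $\varphi$.
\end{theorem}

We begin with a criterion for producing examples. Let $\rho(x)=\dist(|x|,E)$. A ball is \emph{anchored} if $\rho(c_B)=0$, and \emph{free} if $\rho(c_B)\ge2r_B$. A ball that is not free lies in an anchored ball of triple radius.

\begin{lemma}\label{test}
Let $v$ be uniformly comparable to a constant on each free ball. Assume that for anchored balls there are numbers $m(B)>0$ such that $m(2^kB)\lesssim m(B)$ for all $k\ge0$, and
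\begin{equation}\label{mB}
N(B)\lesssim\frac{r_B^{(n-1)/p}}{m(B)},\qquad\|\chi_B\|_{X'}\lesssim r_B^{1+(n-1)/p'}m(B).
\end{equation}
Then \eqref{A} holds and both estimates are equivalences. If $n\ge2$, or if $m(B)=r_B^{-\eps}$ with $\eps>0$, then \eqref{DR} holds.
\end{lemma}

\begin{proof}
A free ball lies in one annulus, so \eqref{A} is clear for it. For anchored balls, and hence for the remaining ones, it follows from \eqref{mB}. The reverse estimates come from $|B|\le N(B)\|\chi_B\|_{X'}$.

Under the last assumption there is $0<\delta\le n/p$ such that $N(2^kB)\gtrsim2^{k\delta}N(B)$ for anchored balls. By doubling, the same holds for balls that are not free. It then holds for all balls, because $N(2^kB)\sim2^{kn/p}N(B)$ as long as $2^kB$ is free. Thus
\[
\|M\chi_B\|_{X'}\lesssim\sum_{k\ge0}2^{-kn}\|\chi_{2^kB}\|_{X'}\lesssim\sum_{k\ge0}\frac{|B|}{N(2^kB)}\lesssim\frac{|B|}{N(B)}.\qedhere
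\]
\end{proof}

Suppose that $(P_{1-\eps})$ holds. Let $v_\eps=\rho^{p\eps-1}$, and let $X_\eps$ be the space with $v=v_\eps$. Take $a\in E$, $J=(a-\tau,a+\tau)$, and $Z=\{|x|\in J\}$. Each nonempty $K\cap J$ shares an endpoint with $K$, so
\begin{equation}\label{onedim}
\int_{K\cap J}\dist(r,E)^{\theta-1}\,dr\sim|K\cap J|^\theta\qquad(\theta>0).
\end{equation}
Using this with $\theta=p\eps$ and $\theta=p'(1-\eps)$, together with \eqref{shell} and $(P_{1-\eps})$, we get for every ball $B$
\begin{equation}\label{veps}
\begin{gathered}
v_\eps(B\cap Z\cap A_K)\lesssim r_B^{n-1}|K\cap J|^{p\eps},\\
\|\chi_{B\cap Z}\|_{X_\eps'}\lesssim r_B^{(n-1)/p'}\tau^{1-\eps}.
\end{gathered}
\end{equation}
Hence Lemma \ref{test} applies to $v_\eps$ with $m(B)=r_B^{-\eps}$.

\begin{proof}[Proof of Theorem \ref{teoap}]
Let $b_K(B)=\|v^{-1/p}\chi_{B\cap A_K}\|_{p'}$, so that $\sum_Kb_K(B)=\|\chi_B\|_{X'}$. Two applications of H\"older's inequality give
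\[
\Big(\int_Bf\Big)^p\le\|\chi_B\|_{X'}^{p-1}\sum_Kb_K(B)\int_{B\cap A_K}f^pv .
\]
So \eqref{A} implies (N) provided that
\begin{equation}\label{bk}
b_K(B)\le\mu_K\|\chi_B\|_{X'},\qquad\sum_K\mu_K\lesssim1,
\end{equation}
with $\mu_K$ depending only on $K$, $|c_B|$, and $r_B$. For radial weights \eqref{bk} is automatic.

(a) Necessity is in Theorem \ref{nec}. If $0<\eps<1-s(\varphi)$, the radial weight $v_\eps$ satisfies \eqref{A}, hence (N). A ball meeting $A_I$ with $r_B>|I|$ is not free, so \eqref{veps} and Lemma \ref{test} give
\[
v_\eps(B\cap A_I)\lesssim r_B^{n-1}|I|^{p\eps}\sim(|I|/r_B)^{p\eps}N(B)^p .
\]
This is (D). By Theorem \ref{main}, $\varphi(|\cdot|)v_\eps$ is admissible.

(b) Let $s(\varphi)=0$, so that $(P_\beta)$ holds for all $\beta>0$. Given $B$, write $J=(|c_B|-r_B,|c_B|+r_B)$.

Assume that \eqref{A} and (D) hold, as they do for admissible weights. All but two of the $K$ meeting $J$ are contained in it, so
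\[
v(B)\lesssim N(B)^p\Big(2+\sum_{K\subset J}(|K|/r_B)^\delta\Big)\lesssim N(B)^p .
\]
Since $\|v^{-1/p}\chi_B\|_{p'}\le\|\chi_B\|_{X'}$, condition \eqref{A} gives $v\in A_p$.

Conversely, let $v\in A_p$. The $A_\infty$ property of $v^{1-p'}$ and \eqref{shell} give
\[
b_K(B)\lesssim(|K\cap J|/r_B)^\delta\,\|v^{-1/p}\chi_B\|_{p'}
\]
for some $\delta>0$. This proves \eqref{bk}. Summing in $K$ and using $N(B)^p\le v(B)$ we also get \eqref{A}, so (N) holds. By porosity some $A_K$ occupies a fixed proportion of $B$, whence
\begin{equation}\label{vN}
v(B)\lesssim N(B)^p .
\end{equation}
Now (D) follows from the $A_\infty$ property of $v$ and \eqref{shell}. Thus $w$ is admissible.

Finally, suppose that the two classes of weights coincide. Taking $v=1$ gives $s(\varphi)<1$. By the proof of (a), $v_\eps\in A_p$ for all small $\eps$, so $v_\eps$ satisfies \eqref{vN}. Let $a\in E$, $0<\tau\le a/2$, $J=(a-\tau,a+\tau)$, and $B=B(a\mathbf e_1,2\tau)$. By \eqref{onedim} and the lower bound in \eqref{shell},
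\[
\tau^{n-1}\sum_K|K\cap J|^{p\eps}\lesssim v_\eps(B)\lesssim N(B)^p\lesssim\tau^{n-1+p\eps}.
\]
This proves $(P_{p\eps})$ for intervals whose distance to $0$ is at least twice their length, which is enough. Hence $s(\varphi)=0$.
\end{proof}

For the spaces of Samko \cite{Sam09} and Komori-Shirai \cite{KS09} type we obtain the following, with no a priori condition on the weight.

\begin{corollary}
Let $1<p<\infty$. If $\varphi(r)=r^\lambda$ with $\lambda\ge0$, then $w$ is admissible if and only if $|x|^{-\lambda}w(x)\in A_p$. If $\varphi(r)=w(B(0,r))^{\lambda/n}$ with $0<\lambda<n$, then $w$ is admissible if and only if $w(B(0,|x|))^{-\lambda/n}w(x)\in A_p$.
\end{corollary}

\begin{proof}
In the first case $\varphi$ is doubling. In the second, balls centered at the origin satisfy $N(B)^p\sim w(B)^{1-\lambda/n}\sim v(B)$, so each of the two conditions forces $\varphi$ to be doubling.
\end{proof}

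\section{Testing on a single ball}\label{secdr}

In higher dimensions the sufficiency of \eqref{DR} also depends on the following gap property.
\begin{itemize}
\item[(G)] For every $D>1$ there is $\eta\in(0,1)$ such that, if $a\in E$ and $0<t\le a$, then for some $\tau\in[\eta t,t]$ no point $e\in E$ satisfies $\tau/D<|e-a|<\tau$.
\end{itemize}
Doubling functions have this property, since for them $\#(E\cap(a/2,2a))$ is bounded.

\begin{theorem}\label{teodr}
Let $1<p<\infty$. Every weight satisfying \eqref{DR} is admissible if and only if

(a) for $n\ge2$: $s(\varphi)=0$ and \textup{(G)} holds;

(b) for $n=1$: either $s(\varphi)<1$, or $E$ is not porous. In the latter case no weight satisfies \eqref{DR}.
\end{theorem}

The positive part of (a) rests on a lemma.

\begin{lemma}\label{gaps}
Let $1\le p<\infty$. If $E$ is porous and \textup{(G)} and \eqref{DR} hold, then \textup{(D)} holds.
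\end{lemma}

\begin{proof}
Fix an integer $k\ge1$. Let $\eta_0$ correspond to $D=2^k$ in (G), and define $\eta$ by $3\sqrt\eta=2^{-k}\eta_0$. Let $a$, $B$, $\cR$ be as in Lemma \ref{decay}, and set $t=\sqrt\eta\,r_B$ and $\Sigma=\sum_{B'\in\cR}N(B')^p$. By that lemma it is enough to show that $\Sigma\lesssim N(B)^p/k$.

If $a<t$, the ring lies in $B(c_B,3t)$, and $3t\le2^{-k}r_B$. The estimate follows from \eqref{Q} and the one-ball case of \eqref{log}.

If $a\ge t$, take $\tau$ from (G) and put $\tau_i=2^{-i}\tau$ for $1\le i\le k$. Then $\tau_i\ge\eta r_B$. The shells $Z_i=\{a+\tau_i<|x|<a+2\tau_i\}$ are disjoint and lie in a single $A_K$. For fixed $i$, let $\{y_l\}$ be a maximal $\tau_i$-separated subset of the centers of $\cR$. The balls $B_l=B(y_l,2\tau_i)\subset2B$ have bounded overlap and satisfy $|B_l\cap Z_i|\gtrsim|B_l|$, and each ball of $\cR$ lies in one of them. By \eqref{Q} and \eqref{subset},
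\[
\Sigma\lesssim\sum_lN(B_l)^p\lesssim\sum_lv(B_l\cap Z_i)\lesssim v(2B\cap Z_i).
\]
Summing in $i$ gives $k\Sigma\lesssim v(2B\cap A_K)\lesssim N(B)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teodr}]
(b) If $s(\varphi)<1$, apply Theorem \ref{main}. If $E$ is porous and $s(\varphi)\ge1$, then $X_\eps$ satisfies \eqref{DR} for small $\eps$, but no weight is admissible. It remains to see that \eqref{DR} implies porosity. Given a bounded interval $J\subset(0,\infty)$, choose $K$ with $N(J)\le2N(J\cap K)$. Then \eqref{log} gives $|J\cap K|\gtrsim|J|$.

(a) Suppose that $s(\varphi)=0$ and that (G) and \eqref{DR} hold. Then we have \eqref{A} and, by Lemma \ref{gaps}, (D). The proof of Theorem \ref{teoap} shows that $v\in A_p$ and that $w$ is admissible.

In each of the remaining cases we construct a $v$ that satisfies the hypotheses of Lemma \ref{test}, and for which $w=\varphi(|\cdot|)v$ is not admissible.

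\medskip
\textit{Case $s(\varphi)\ge1$.} No weight is admissible, so any $v$ as in Lemma \ref{test} will do.

Split each bounded $K$ into two halves, and leave an unbounded $K$ whole. Each resulting piece has one endpoint $a\in E$. Cut it into a chain of intervals $W$ with $|W|=\dist(W,a)$, and let $W^*$ be the convex hull of $W\cup\{a\}$. The operator
\[
Qf=\sum_W\av fW\chi_{W^*}
\]
is bounded on $L^2(\R)$, because its adjoint is dominated by $2M$. The Rubio de Francia algorithm for $M+Q$ produces a weight $u$ on $\R$ with $Mu+Qu\le Cu$.

Let $W_i$ be the intervals of one chain, ordered towards $a$. From $Qu\le Cu$ we get $\sum_{j\le i}\av u{W_j}\le C\av u{W_i}$. The partial sums therefore grow geometrically, and $\av u{W_{i+k}}\gtrsim\theta^k\av u{W_i}$ for a fixed $\theta>1$ and all $k\ge0$.

Define $v(x)=\av uW^{-p}/|W|$ for $|x|\in W$. As $u$ is doubling, $v$ is comparable to a constant on free balls. Let $B$ be anchored with radius $r$, let $J=(|c_B|-2r,|c_B|+2r)$, and let $m(B)=\operatorname{ess\,inf}_Ju$. Every $W$ such that $\{|x|\in W\}$ meets $B$ lies in $J$. By \eqref{shell}, the geometric growth, and $u\in A_1$,
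\begin{gather*}
v(B\cap A_K)\lesssim r^{n-1}\sum_{W\subset K\cap J}\av uW^{-p}\lesssim r^{n-1}m(B)^{-p},\\
\|\chi_B\|_{X'}\lesssim r^{(n-1)/p'}\sum_{W\subset J}u(W)\lesssim r^{1+(n-1)/p'}m(B).
\end{gather*}
This is \eqref{mB}.

\medskip
In the next two cases we fix $0<\eps<1-s(\varphi)$.

\medskip
\textit{Case $s(\varphi)<1$ and \textup{(G)} fails.} There are $D>1$, $a_j\in E$, $0<t_j\le a_j/2$, and $\eta_j\to0$ with this property: for each $\tau\in[\eta_jt_j,t_j]$, some $e\in E$ satisfies $\tau/D<|e-a_j|<\tau$. The number of points of $E$ in $J_j=(a_j-t_j,a_j+t_j)$ tends to infinity, so $a_j$ leaves every compact subset of $(0,\infty)$. Passing to a subsequence, we may assume that the $J_j$ are disjoint and $\eta_j<1/2$.

Let $\omega(r)=\max(\eta_j,|r-a_j|/t_j)$ on $J_j$, and $\omega=1$ elsewhere. For intervals $J'\subset J$,
\begin{equation}\label{growth}
\sup_J\omega\lesssim\frac{|J|}{|J'|}\,\sup_{J'}\omega .
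\end{equation}
Indeed, if $\sup_{J'}\omega<1$, then $J'$ lies in some $J_j$. In that case $\sup_{J'}\omega\ge|J'|/(2t_j)$ and $\sup_J\omega\le\sup_{J'}\omega+|J|/t_j$.

We claim that $\omega$ is uniformly comparable to a constant on each $K$. Suppose that $K\supset(a_j+\alpha,a_j+\alpha')$ with $\eta_jt_j\le\alpha<\alpha'\le t_j$. For each $\tau\in[D\alpha,\alpha'/2]$ the point $e$ above must lie to the left of $a_j$, and
\[
\tau/D<\dist(e,K)<2\tau\le2|K| .
\]
So (S) bounds $\alpha'/\alpha$. The same argument works on the left of $a_j$. Since $K$ contains no $a_j$, it meets at most two $J_j$, and the claim follows.

Set $v(x)=v_\eps(x)\,\omega(|x|)^{-p\eps}$. For an anchored ball $B$ of radius $r$, let $J=(|c_B|-r,|c_B|+r)$ and $m(B)=(r^{-1}\sup_J\omega)^\eps$. By \eqref{growth}, $m(2^kB)\lesssim m(B)$. The second estimate in \eqref{mB} is immediate from \eqref{veps}. For the first, \eqref{veps}, the claim, and \eqref{growth} give
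\[
v(B\cap A_K)\lesssim r^{n-1}\Big(\frac{|K\cap J|}{\sup_{K\cap J}\omega}\Big)^{p\eps}\lesssim r^{n-1}m(B)^{-p}.
\]
Thus Lemma \ref{test} applies.

Now let $B=B(a_j\mathbf e_1,t_j)$. By porosity, some $K$ meets $(a_j-\eta_jt_j,a_j+\eta_jt_j)$ in length comparable to $\eta_jt_j$. By the claim, $|K|\lesssim\eta_jt_j$ for large $j$. On the other hand, \eqref{onedim} and the lower bound in \eqref{shell} give
\[
v(B\cap A_K)\gtrsim t_j^{n-1}(\eta_jt_j)^{p\eps}\eta_j^{-p\eps}\sim N(B)^p .
\]
So (D) fails, and $w$ is not admissible.

\medskip
\textit{Case $0<s(\varphi)<1$.} Fix $0<\beta<s(\varphi)$. We first show that for all $\eta\in(0,1)$ and $q>1$, some interval $J$ with $\dist(J,0)\ge q|J|$ contains more than $\eta^{-\beta}/2$ points of $E$ that are $\eta|J|$-separated.

Suppose not. Then for each such $J$ the finite set $E\cap J$ is covered by at most $\eta^{-\beta}/2$ disjoint subintervals $J_i$ of length at most $\eta|J|$. So $\sum_i|J_i|^\beta\le|J|^\beta/2$, and the rest of $J$ consists of boundedly many intervals that miss $E$. Iterating in the $J_i$ gives $(P_\beta)$, which contradicts Lemma \ref{geom}.

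Set
\[
\kappa=\frac{n-1}{p'}+1-\eps,\qquad\gamma=1-\eps-\frac\beta{2p}>0 .
\]
Apply the preceding fact with $\eta_j=2^{-j}$ and $q_j=2^{j+4}4^{j/\kappa}$, $j\ge1$. We obtain an interval of length $\ell_j$ and left endpoint $a_j\ge q_j\ell_j$. It contains $\eta_j\ell_j$-separated points $e_{j,i}\in E$, $1\le i\le\nu_j$, where $2^{j\beta-1}<\nu_j\le2^j+1$. As in the previous case, we keep only a subsequence of indices $j$, along which any two $a_j$ differ by a factor of at least $8$.

Since $n\ge2$, we can choose $2^{-j}$-separated unit vectors $\theta_{j,i}$. Define
\begin{gather*}
B_{j,i}=B(e_{j,i}\theta_{j,i},\ell_j),\qquad P_{j,i}=B_{j,i}\cap S_{e_{j,i}},\\
\omega(x)=\min\Big(1,\ \inf_{j,i}\frac{\dist(x,P_{j,i})}{\ell_j}\Big).
\end{gather*}
Then $\omega=1$ outside the balls $2B_{j,i}$, and each $2B_{j,i}$ is at distance at least $c\,2^{-j}a_j$ from all the others.

Let $v=v_\eps\omega^{p\gamma}$ and $m(B)=r_B^{-\eps}(\sup_B\omega)^{-\gamma}$. Since $\dist(\cdot,P_{j,i})\ge\rho$, the weight $v$ is comparable to a constant on free balls. The monotonicity of $m$ and the first estimate in \eqref{mB} are clear. For an anchored ball of radius $r$, the second one reads
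\begin{equation}\label{goal}
\|\omega^{-\gamma}\chi_B\|_{X_\eps'}\lesssim r^\kappa\big(\sup_B\omega\big)^{-\gamma}.
\end{equation}

Let $d=\dist(\cdot,P_{j,i})$. We have $\|d^{-\gamma}\chi_B\|_{X_\eps'}\lesssim r^\kappa(\sup_Bd)^{-\gamma}$. If $\sup_Bd\ge3r$, this holds because $d$ is comparable to a constant on $B$. Otherwise we use $d(x)\ge||x|-e_{j,i}|$ and \eqref{veps}, which bound the norm by a multiple of
\[
r^{(n-1)/p'}\sum_{k\ge0}(2^{-k}r)^{1-\eps-\gamma}\lesssim r^{\kappa-\gamma}.
\]
This proves \eqref{goal} if $B$ meets at most one of the balls $2B_{j,i}$. In particular, $\|\omega^{-\gamma}\chi_{2B_{j,i}}\|_{X_\eps'}\lesssim\ell_j^\kappa$. If $B$ meets at least two of them, then $\ell_j\lesssim2^jr/q_j$ for every $j$ involved. The left side of \eqref{goal} is then bounded by a multiple of
\[
r^\kappa+\sum_j2^{j}(2^jr/q_j)^\kappa\lesssim r^\kappa .
\]
So \eqref{goal} holds, and Lemma \ref{test} applies.

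It remains to see that \eqref{primal} fails. Fix $j$ and drop it from the notation. By porosity, choose $K_i$ so that $J_i=K_i\cap(e_i,e_i+\eta\ell)$ has length comparable to $\eta\ell$. The $K_i$ are distinct, because points of $E$ separate them. Let $F_i=\{x\in B_i:|x|\in J_i\}$ and $f=\sum_i\chi_{F_i}$. The radial projection of $F_i$ on $S_{e_i}$ lies in $P_i$, so $\omega\le\eta$ on $F_i$. By \eqref{veps},
\[
\|f\|_X^p=\max_iv(F_i)\lesssim\eta^{p\gamma+p\eps}\ell^{n-1+p\eps}=\eta^{p-\beta/2}\ell^{n-1+p\eps}.
\]
The balls $B_i'=B(a\theta_i,2\ell)\supset B_i$ form a ring. They satisfy $\av f{B_i'}\gtrsim\eta$ and $N(B_i')^p\ge N(B_i)^p\sim\ell^{n-1+p\eps}$. Thus \eqref{primal} would give $\eta^{p-\beta}\lesssim\eta^{p-\beta/2}$, which is false for large $j$.
\end{proof}

\begin{remark}\label{examples}
Every locally finite subset of $(0,\infty)$ is $E\setminus\{0\}$ for a suitable step function $\varphi$. With Lemma \ref{geom} one sees that all the cases above occur.
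\begin{itemize}
\item For $\varphi(r)=e^r$ we have $s(\varphi)=1$, and $E$ is not porous.
\item The set $\{4^j+2^i:0\le i\le j\}$ is porous but fails (S), so $s(\varphi)\ge1$.
\item The set $\{4^j\pm2^i:0\le i\le j\}$ gives $s(\varphi)=0$ and fails (G).
\item Let $\mathcal C$ be the set of nonnegative integers with no digit $1$ in base $3$. The set of $r>0$ with $\dist(r,\mathcal C)\in\{0,1,2,4,8,\dots\}$ gives $s(\varphi)=\log2/\log3$.
\end{itemize}
\end{remark}

\section{Weak-type inequalities}\label{secweak}

\begin{theorem}
Assume either that $n=1$, $1\le p<\infty$, and $\varphi$ is arbitrary, or that $n\ge2$, $p=1$, and $\varphi$ is doubling. Then the Riesz transforms are bounded from $X$ to $WX$ if and only if \eqref{DR} holds. In that case so is every Calder\'on-Zygmund operator.
\end{theorem}

\begin{proof}
Assume the weak type. Given $B$, take a nonzero bounded $f\ge0$ in $X$ supported in $B+4r_B\mathbf e_1$. Then $|R_1f|$ is bounded below on $B$, so $\chi_B\in X$. Now \eqref{DR} follows from the proof of \cite[Theorem 3.1]{DR22}. That proof uses no property of $\varphi$, and it needs only the weak type because $\|\chi_B\|_{WX}=\|\chi_B\|_X$. We turn to sufficiency.

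Let $n=1$ and $I=(a,b)\in\cI$; the interval $-I$ is treated in the same way. By \eqref{A}, $v$ satisfies the $A_p$ condition on subintervals of $I$. It therefore extends by reflections to an $A_p(\R)$ weight with a comparable constant, and this controls $T(f\chi_I)$ on $I$. For $x\in I$ and $B=(a,x)$, condition \eqref{DR} gives
\[
|T(f\chi_{(-\infty,a)})(x)|\lesssim\frac1{|B|}\int|f|\,M\chi_B\lesssim\frac{\|f\|_X}{v((a,x))^{1/p}} .
\]
The function $x\mapsto v((a,x))^{-1/p}$ has quasinorm at most $1$ in $L^{p,\infty}(I,v)$. The part of $f$ on $(b,\infty)$ is symmetric.

Now let $\varphi$ be doubling and $p=1$. Lemmas \ref{geom} and \ref{gaps} give $s(\varphi)=0$ and (D), so by Theorem \ref{main} we need only check (N). If $t\le a/2$, all the balls in (N) lie in a union of boundedly many annuli. By \eqref{A}, a multiple of the characteristic function of this union serves as $\mu^{a,t}$. If $t>a/2$, they all lie in $B(0,3t)$, and \eqref{A} and Minkowski's inequality allow us to apply Lemma \ref{minimax} to this one ball.
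\end{proof}

On the line, the second set in Remark \ref{examples} and the weight $v_\eps$ thus give, for every $1<p<\infty$, a local Morrey space on which the Hilbert transform is of weak type but is not bounded.

\end{document}
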